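\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Qone}{Q^{\rightarrow}}
\newcommand{\Qtwo}{Q^{\leftrightarrow}}
\newcommand{\ee}{\mathfrak{e}}

\title{Random quadrangulations with a self-avoiding walk are recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The annealed infinite self-avoiding walk on a random quadrangulation is obtained by folding a uniform infinite half-plane quadrangulation along its boundary, or by gluing two of them together. We settle the type problem for these lattices: both are recurrent, and the resistance to distance $r$ is at least of order $\log r$. The same holds for any finite number of half-planes glued along a line, and for the infinite tree-decorated quadrangulation. Along the way, we show that the uniformizing map of a uniform quadrangulation of the sphere has bounded expected discrete energy.
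\end{abstract}

\section{Introduction}

The {\em uniform infinite half-plane quadrangulation} (UIHPQ) $\HH$ is the local limit, seen from a boundary edge, of uniform quadrangulations with a simple boundary, as first the area and then the perimeter tend to infinity \cite{CM}. Its boundary is a simple path $(x_j)_{j\in\ZZ}$. There are two basic ways to turn it into a quadrangulation of the plane:

\begin{enumerate}[leftmargin=1.75cm, label={\rm (G\arabic*)}]
\item Fold the boundary by identifying $x_j$ with $x_{-j}$. We call the result $\Qone$.
\item Take an independent copy $\HH'$ and glue the two boundaries by identifying $x_j$ with $x'_{-j}$. We call the result $\Qtwo$.
\end{enumerate}
The seam is a one-sided infinite self-avoiding walk in the first case and a two-sided one in the second. These maps are the local limits of uniformly chosen pairs consisting of a quadrangulation and a long self-avoiding walk on it. Caraceni and Curien \cite{CC} found their volume growth and showed that the law of $\Qtwo$ is singular with respect to that of the uniform infinite planar quadrangulation (UIPQ). Gwynne and Miller \cite{GM-saw} identified their scaling limits as quantum cones decorated by SLE$_{8/3}$.

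To our knowledge, it has remained open whether simple random walk on $\Qone$ and $\Qtwo$ is recurrent. For a rooted graph $G$, let $R(G,r)$ be the effective resistance between the root and the set of vertices at distance greater than $r$ from it. We prove:

\begin{theorem}
\label{main-thm}
The maps $\Qone$ and $\Qtwo$ are almost surely recurrent. More precisely, if $G$ is either of them, then for every $\delta>0$ there is a $c>0$ such that
\begin{equation}
\label{eq:main}
\PP\bigl(R(G,r)\ge c\log r\bigr)\ge 1-\delta \qquad\text{for all large } r.
\end{equation}
\end{theorem}

\begin{remark}
The glued graph need not be planar. Theorem \ref{gluing-thm} gives (\ref{eq:main}) for $\HH$ itself, for any finite number of independent UIHPQs glued along a common line, and for a UIHPQ glued to half of the square lattice. In Appendix \ref{sec:tree}, we glue $\HH$ to itself along an infinite random tree. We expect $\log r$ to be the true order of $R(G,r)$, but we do not prove an upper bound.
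\end{remark}

One ingredient may be useful elsewhere. A quadrangulation of the sphere carries a natural conformal structure, recalled in Section \ref{sec:uniformization}, and uniformizing it draws the map on the Riemann sphere $\sph$. Let $\omega=e^{2\pi i/3}$.

\begin{theorem}
\label{energy-thm}
Let $Q_n$ be a uniform rooted quadrangulation of the sphere with $n$ faces, and let $\psi$ be the uniformizing map which sends three distinct uniformly chosen vertices to $1,\omega,\omega^2$. With diameters measured in the spherical metric,
$$
\sup_n\ \mathbb E \sum_{e\in E(Q_n)} \diam^2 \psi(e)<\infty.
$$
\end{theorem}

\subsection{The type problem for random maps}

Benjamini and Schramm \cite{BS} proved that local limits of uniformly rooted finite planar graphs of bounded degree are recurrent. Gill and Rohde \cite{GR} obtained an analogue for the associated Riemann surfaces. Gurel-Gurevich and Nachmias \cite{GGN} allowed degrees with an exponential tail, which covers the UIPQ. All of these results need the root to be a typical vertex. The roots of $\Qone$ and $\Qtwo$ lie on the seam, and in $\Qone$ the root is not even a typical point of the seam.

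For half-planes, Angel and Ray \cite{AR} proved recurrence of the uniform half-plane triangulation. Budzinski and Leh\'ericy \cite{BL} used self-duality to obtain a logarithmic resistance bound for the uniform half-plane map with unrestricted face degrees. These are the closest earlier results. Estimates of this kind do not pass to the glued maps, since every identification creates a shortcut. Indeed, it is classical that welding two half-planes can produce a hyperbolic Riemann surface \cite{oikawa}.

Our proof relies on a recent preprint of OpenAI \cite{OAI} on the conformal scaling limit of spherical FK maps. We use only the case $q=1$, stated below as Theorem \ref{input-thm}, and only to obtain Corollary \ref{no-collapse}. It concerns the Riemann surface of a map without boundary. The resistances of the graph and the effect of the seam are the subject of the present paper.

\subsection{Strategy of proof}

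The proof of Theorem \ref{main-thm} has three steps:

\medskip

{\em Step 1.} We prove Theorem \ref{energy-thm}. Edges between vertices of small degree are controlled by the area of the sphere. A vertex of large degree can be split in many ways, and by Koebe's estimates, splitting does not shrink its edges by more than a constant factor. Counting splittings shows that such vertices contribute little.

\medskip

{\em Step 2.} We deduce that the family of long paths in $Q_n$ has bounded discrete modulus, and transfer this bound to $\HH$. This produces cutoff functions of bounded energy at every scale. However, their values on the two sides of the seam do not agree.

\medskip

{\em Step 3.} We repair the mismatch. If a cutoff drops from 1 to 0 along a short piece of the seam, then the drop can be hidden under a smaller bump whose values do agree. Averaging over $N$ disjoint locations divides the cost of the small bumps by $N$, and this allows an induction on scales.

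\medskip

Step 3 is a random version of the obstacle estimates of Ivrii, Lin, Rohde and Sygal \cite[Section 3]{ILRS} for conformally balanced trees. There, shortcuts across a welded boundary are penalized by local metrics, at a total cost given by the sum of the squares of their weights. To find enough usable locations, we use a quadratic recursion of the kind familiar from percolation theory.

\section{Preliminaries}

In this section, we fix notation and state the known results on which the proof depends.

\subsection{Energy and modulus}

Graphs are locally finite and may have multiple edges. We write $d$ for the graph distance. The {\em volume} of a set of vertices is the sum of their degrees. For a function $u$ on the vertices and an edge $e=vw$, put $|\nabla u|(e)=|u(v)-u(w)|$. The {\em energy} of $u$ is $\mathcal E(u)=\sum_e|\nabla u|(e)^2$. By Dirichlet's principle, $1/R(G,r)$ is the least energy of a function which equals 1 at the root and vanishes at distance greater than $r$. The graph is recurrent if and only if $R(G,r)\to\infty$.

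A function $\rho\ge0$ on the edges is {\em admissible} for a family of paths if each path in the family has $\rho$-length at least 1. The {\em modulus} of the family is the infimum of $\sum_e\rho(e)^2$ over admissible $\rho$. We write $\Mod(G,t)$ for the modulus of the family of paths in $G$ whose endpoints are at distance at least $t$.

\subsection{Quadrangulations and peeling}

Let $|q|$ denote the number of inner faces of a quadrangulation $q$. Let $\mathsf Q_{n,p}$ be the set of rooted quadrangulations with $n$ inner faces and a simple boundary of length $2p$. By opening the root edge, we identify quadrangulations of the sphere with elements of $\mathsf Q_{n,1}$. We have \cite{BG}, \cite[Section 1.1]{CC}
\begin{equation}
\label{eq:enumeration}
\#\mathsf Q_{n,p}\underset{n\to\infty}{\sim} C_p\,12^n n^{-5/2},\qquad
C_p\asymp p^{1/2}(9/2)^p,\qquad
Z_p\asymp p^{-5/2}(9/2)^p,
\end{equation}
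where $Z_p=\sum_n 12^{-n}\,\#\mathsf Q_{n,p}$. The {\em Boltzmann disk} $D_p$ is equal to a given quadrangulation $q$ of perimeter $2p$ with probability $12^{-|q|}/Z_p$. We index its boundary vertices by $-p<j\le p$, with the root vertex at $0$. The law of $\HH$, as a graph with indexed boundary, is invariant under $j\mapsto j+1$ and $j\mapsto -j$.

A {\em peeling step} in an infinite quadrangulation reveals the face adjacent to a chosen boundary edge of the unexplored region, together with the finite regions that this face cuts off. We use two standard facts, see \cite{AC} and \cite[Section 6.2]{CLG}:

\begin{enumerate}[leftmargin=1.75cm, label={\rm (P\arabic*)}]
\item \label{P1} Peel $\HH$ for an almost surely finite number of steps, where the choice of edges and the decision to stop depend only on what has been revealed. Then the unexplored region is a UIHPQ, independent of the explored one.
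\item \label{P2} Peel the UIPQ according to a deterministic rule, starting from the opened root edge. The half-perimeter of the unexplored region starts at 1, increases by at most 1 at each step, and is almost surely unbounded. If the rule can produce the explored map $\ee$, with a hole of perimeter $2p$, then it does so with probability $12^{-|\ee|}C_p/C_1$.
\end{enumerate}

\subsection{Metric scaling limits}

After rescaling distances by $n^{-1/4}$ and volumes by $n^{-1}$, the maps $Q_n$ converge to the Brownian map \cite{LG-unique, miermont}. The convergence holds in the Gromov--Hausdorff--Prokhorov sense, since the edges of $Q_n$ are indexed by the contour times of its coding tree. Similarly, after rescaling distances by $p^{-1/2}$, volumes by $p^{-2}$ and boundary indices by $p^{-1}$, the disks $D_p$ converge to the free Brownian disk, together with their measures and boundary paths \cite{GM-disk}. The limiting boundary path is a simple loop \cite{bettinelli}. In particular, $|D_p|/p^2$ converges in law to a positive random variable.

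For each $\zeta>0$, almost surely, all balls of small radius $s$ have volume at most $s^{4-\zeta}$ in the Brownian map \cite[Corollary 6.2]{LG-geodesics}, and at least $s^{4+\zeta}$ in the Brownian disk \cite[Section 3.2]{GM-gluing}. Therefore, given $\delta>0$ and any sufficiently small $s>0$, each of the following holds with probability at least $1-\delta$ when $n$ and $p$ are large:

\begin{enumerate}[leftmargin=1.75cm, label={\rm (V\arabic*)}]
\item \label{V1} Every ball of radius $sn^{1/4}$ in $Q_n$ has volume at most $s^{7/2}n$.
\item \label{V2} Every ball of radius $s\sqrt p$ in $D_p$ has volume at least $s^{17/4}p^2$.
\end{enumerate}

We also need the following coupling \cite[Proposition 4.6]{GM-disk}:

\begin{lemma}
\label{coupling}
For every $\delta>0$, there is a $\kappa>0$ with the following property. For large $p$, one can couple $\HH$ and $D_p$ so that, with probability at least $1-\delta$, the balls of radius $\kappa\sqrt p$ around their root vertices are isomorphic, by an isomorphism which preserves the boundary vertices and their indices.
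\end{lemma}

\subsection{Uniformization}
\label{sec:uniformization}

Let $Q$ be a quadrangulation of the sphere. Cut each face along its diagonals into four triangles, and declare each triangle to be equilateral. This gives a Riemann surface $X(Q)$ conformally equivalent to $\sph$. We write $\sigma$ for the spherical distance. Diameters and areas in $\sph$ are spherical.

Colour the vertices of $Q_n$ black and white so that neighbours have different colours and the root is black. By Tutte's bijection, the black diagonals form a uniform rooted planar map $\mathcal M_n$ with $n$ edges. This is the FK map with $q=1$, and $X(Q_n)$ is its flag-triangle surface. Thus \cite[Theorem 1.1]{OAI} contains the following statement:

\begin{theorem}[OpenAI]
\label{input-thm}
Let $\phi_n:X(Q_n)\to\sph$ be the conformal map which sends three independent uniform points of $X(Q_n)$ to $0,1,\infty$. There are constants $a_n>0$ and a random metric $d_*$ on $\sph$, inducing the usual topology, such that
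$$
\bigl\{(\phi_n(u),\phi_n(v),a_nd_{\mathcal M_n}(u,v)):u,v\in V(\mathcal M_n)\bigr\}
\ \longrightarrow\ \bigl\{(z,w,d_*(z,w)):z,w\in\sph\bigr\}
$$
in law for the Hausdorff topology. Moreover, the largest diameter of the image of a triangle tends to $0$ in probability.
\end{theorem}

\begin{corollary}
\label{no-collapse}
For $\eta,\delta>0$, there is a $\theta>0$ such that for large $n$, with probability at least $1-\delta$, all vertices $u,v$ with $d_{Q_n}(u,v)\ge\eta n^{1/4}$ satisfy $\sigma(\phi_n(u),\phi_n(v))\ge\theta$.
\end{corollary}

\begin{proof}
The variables $a_n\diam\mathcal M_n$ converge in law to a positive limit, while the variables $n^{-1/4}\diam\mathcal M_n$ are tight \cite{BJM}. Hence $a_n\ge cn^{-1/4}$ for some $c>0$. For black vertices we have $d_{Q_n}\le 2d_{\mathcal M_n}$, so the claim follows from the uniform continuity of $d_*$. Every white vertex has a black neighbour, and the two lie in a common triangle. This gives the general case.
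\end{proof}

\section{The energy of the uniformizing map}

In this section, we prove Theorem \ref{energy-thm}. The argument does not use Theorem \ref{input-thm}. We call $1,\omega,\omega^2$ the {\em marks}. A {\em marked quadrangulation} is a pair $(Q,\tau)$, where $Q$ is a rooted quadrangulation of the sphere and $\tau$ is an ordered triple of distinct vertices. We let $\psi:X(Q)\to\sph$ be the conformal map which sends $\tau$ to the marks, and put $\ell(e)=\diam\psi(e)$.

\subsection{A distortion estimate}

The size of a hole is controlled by the conformal structure outside of it:

\begin{lemma}
\label{distortion}
Let $F,F'\subset\sph$ be non-degenerate continua and let $h:\sph\setminus F'\to\sph\setminus F$ be a conformal bijection. Suppose that each mark either lies in $F\cap F'$, or lies outside $F'$ and is fixed by $h$. Then $\diam F\le C\diam F'$ for an absolute constant $C$.
\end{lemma}

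\begin{proof}
We may assume that $\diam F'$ is small. Pick $w\in F'$. Conjugate by a rotation of the sphere so that the mark farthest from $w$ becomes $\infty$ and the other two become $\pm1/\sqrt3$. Then $|w|\le1$, and $F'$ lies in a Euclidean disk $B=\{|z-w|\le t\}$ with $t\asymp\diam F'$. Outside $B$,
$$
h(z)=\lambda(z-w)+\mu+O(1/z),\qquad\lambda\ne0.
$$
By Koebe's bound for univalent functions in the exterior of a disk, the set omitted by $h|_{\sph\setminus B}$ lies within $2|\lambda|t$ of $\mu$. The maximum principle then gives
$$
|h(z)-\mu-\lambda(z-w)|\le3|\lambda|t,\qquad z\notin B.
$$
Let $a=\pm1/\sqrt3$. If $a\notin B$, then $h(a)=a$. If $a\in B$, then $a$ is omitted by $h|_{\sph\setminus B}$, because either $a\in F$ or $a=h(a)$. In both cases,
$
|a-\mu-\lambda(a-w)|\le3|\lambda|t.
$
Subtracting, we get $\frac{2}{\sqrt3}|1-\lambda|\le6|\lambda|t$, so $|\lambda|\le2$ when $t$ is small. Hence $F$ lies within $4t$ of $\mu$.
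\end{proof}

\subsection{Vertices of small degree}

As in \cite[Section 3.2]{ILRS}, the geometry near a vertex of bounded degree is controlled by its star.

\begin{lemma}
\label{small-degree}
In any marked quadrangulation, the sum of $\ell(e)^2$ over the edges both of whose endpoints have degree at most $\Delta$ is bounded by a constant $C(\Delta)$.
\end{lemma}

\begin{proof}
The {\em star} of a vertex $v$ of $Q$ consists of $v$ and of the open triangles and open sides incident to it in the triangulation of $X(Q)$. Each triangle has a black vertex, a white vertex and a face centre as its corners. So the star is a topological disk whose geometry depends only on $\deg v$, and each triangle lies in exactly two stars. If $a(v)$ is the area of the $\psi$-image of the star, then $\sum_va(v)\le8\pi$.

Suppose that $\deg v\le\Delta$ and let $I$ be the half of an edge adjacent to $v$. The complement of $I$ in the star is an annulus of modulus at least $m(\Delta)>0$. By the length-area principle, it contains a Jordan curve $\gamma$ surrounding $I$ such that $\psi(\gamma)$ has length at most $L=(2a(v)/m(\Delta))^{1/2}$. Thus $\psi(\gamma)$ lies in a spherical disk of radius $L$. If $a(v)$ is small in terms of $\Delta$, the exterior of this disk has area greater than $a(v)$. The image of the inside of $\gamma$ must then lie in the disk, so $\diam\psi(I)\le2L$. It follows that $\diam^2\psi(I)\le C'(\Delta)\,a(v)$, an estimate which is trivial when $a(v)$ is not small. Summing over half-edges proves the lemma.
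\end{proof}

\subsection{Splitting a vertex}

We use a classical operation on quadrangulations. Let $e=va$ and $e'=vb$ be distinct edges at a vertex $v$, where we allow $a=b$. Cut $Q$ along $e$ and $e'$. This divides $v$ into two vertices $v_1,v_2$, where $v_1$ inherits the sector going counter-clockwise from $e$ to $e'$. Filling the slit with a new face $f$ with corners $a,v_1,b,v_2$ gives a quadrangulation $Q'$.

The root edge and the triple $\tau$ pass to $Q'$, with the convention that $v$ is replaced by $v_1$ and that $e,e'$ are replaced by their copies at $v_1$. We obtain a marked quadrangulation $(Q',\tau')$, with uniformizing map $\psi'$ and edge diameters $\ell'$. From $(Q',\tau')$, the face $f$ and its corner at $v_1$, one recovers $(Q,\tau,v,e,e')$ by collapsing $f$.

\begin{lemma}
\label{splitting}
If $e_1,\dots,e_4$ are the sides of $f$, then $\ell(e)^2\le C\sum_{i=1}^4\ell'(e_i)^2$ for an absolute constant $C$.
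\end{lemma}

\begin{proof}
The surfaces $X(Q)\setminus(e\cup e')$ and $X(Q')\setminus\overline f$ are naturally identified. Hence $h=\psi\circ(\psi')^{-1}$ is a conformal bijection from the complement of $F'=\psi'(\overline f)$ onto the complement of $F=\psi(e\cup e')$. A mark which corresponds to one of $v,a,b$ lies in $F\cap F'$, and any other mark is fixed by $h$. By Lemma \ref{distortion}, $\ell(e)\le C\diam F'$.

It remains to show that $\diam F'\le Ct$, where $t=\sum_i\ell'(e_i)$. We may assume that $t$ is small. The connected set $\psi'(\partial f)$ lies in a closed disk of radius $t$. The exterior of this disk is connected, misses $\psi'(\partial f)$ and contains a mark. As marks are images of vertices, this mark is not in the image of the open face. So $F'$ is contained in the disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy-thm}]
Let $N_n=(n+2)(n+1)n\,\#\mathsf Q_{n,1}$ be the number of marked quadrangulations with $n$ faces, and let $Y_n$ be the average of $\sum_e\ell(e)^2$ over them. We sum Lemma \ref{splitting} over all $(Q,\tau,v,e,e')$. Each triple $(Q',\tau',f)$ occurs at most four times, and each edge of $Q'$ occurs twice as a side of a face. Therefore,
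$$
\sum_{(Q,\tau)}\ \sum_v\,(\deg v-1)\sum_{e\ni v}\ell(e)^2\ \le\ 8C\,N_{n+1}Y_{n+1}.
$$
An edge with an endpoint of degree greater than $\Delta$ has coefficient at least $\Delta$ on the left. By (\ref{eq:enumeration}), the ratios $N_{n+1}/N_n$ are bounded. Together with Lemma \ref{small-degree}, this gives
$$
Y_n\le C(\Delta)+\frac{C''}{\Delta}\,Y_{n+1}
$$
with $C''$ absolute. Fix $\Delta\ge2C''$. Iterating, we get $Y_n\le2C(\Delta)+2^{-t}Y_{n+t}$ for all $t \ge 1$. Since a quadrangulation with $n+t$ faces has $2(n+t)$ edges, $Y_{n+t}=O(n+t)$. Letting $t\to\infty$ yields $Y_n\le2C(\Delta)$.
\end{proof}

\section{The modulus of long paths}

In this section, we bound the modulus of the family of macroscopic paths, first in the sphere, then in the disk and finally in the half-plane.

\subsection{The sphere}

\begin{lemma}
\label{sphere}
For each $\eta>0$, the random variables $\Mod(Q_n,\eta n^{1/4})$ are tight.
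\end{lemma}

\begin{proof}
Fix $\delta>0$. By \ref{V1}, Corollary \ref{no-collapse} and Theorem \ref{energy-thm}, there are $s\in(0,\eta)$ and $\theta,M>0$ such that for large $n$, the following hold with probability at least $1-\delta$:
\begin{enumerate}
\item Every ball of radius $sn^{1/4}$ has at most $n/10$ vertices.
\item Vertices at distance at least $sn^{1/4}$ have $\phi_n$-images at distance at least $\theta$.
\item The average of $\sum_e\ell(e)^2$ over all triples $\tau$ is at most $M$.
\end{enumerate}
By the first property, more than half of the triples consist of vertices at mutual distance at least $sn^{1/4}$. By the third, one of these triples has $\sum_e\ell(e)^2\le2M$. For this triple, the M\"obius transformation $\phi_n\circ\psi^{-1}$ sends the marks to $\theta$-separated points, so it is Lipschitz with a constant $L=L(\theta)$. By the second property, $\rho(e)=\theta^{-1}\diam\phi_n(e)$ is admissible, and $\sum_e\rho(e)^2\le2ML^2/\theta^2$.
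\end{proof}

\subsection{The disk}

We first show that any non-negligible set of disks has a member which sits inside a typical quadrangulation of the sphere of comparable size.

\begin{lemma}
\label{embedding}
Given $\delta,K>0$, there are $\delta',K'>0$ such that the following holds for large $p$. Let $\mathcal B$ be a set of quadrangulations of perimeter $2p$, each with at least $p^2/K$ inner faces, with $\PP(D_p\in\mathcal B)\ge\delta$. For $p^2/K\le n\le K'p^2$, let $\mathcal G_n$ be a set with $\PP(Q_n\in\mathcal G_n)\ge1-\delta'$. Then some element of $\mathcal B$ is a subgraph of an element of some $\mathcal G_n$.
\end{lemma}

\begin{proof}
Fix a peeling rule for the UIPQ, and let $\mathcal X_p$ be the set of possible explored maps at the first time when the half-perimeter equals $p$. By \ref{P2}, this time is almost surely finite and
$$
\sum_{\ee\in\mathcal X_p}12^{-|\ee|}=C_1/C_p.
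$$
Root the hole of each $\ee$ in some fixed way. Given $\ee\in\mathcal X_p$, $D\in\mathcal B$ and an inner face $f$ of $D$, we fill the hole with $D$ to obtain a quadrangulation $Q$ of the sphere with a distinguished face $f$. The map $(\ee,D,f)\mapsto(Q,f)$ is injective. Indeed, peeling $Q$ by the same rule, while always leaving the region which contains $f$ unexplored, reproduces $\ee$.

Give the pair $(Q,f)$ the weight $12^{-|Q|}$. By (\ref{eq:enumeration}), the pairs constructed above have total weight at least
$$
\frac{C_1}{C_p}\cdot\delta Z_p\cdot\frac{p^2}{K}\ \ge\ \frac{c}{p},\qquad c=c(\delta,K)>0,
$$
and all of them have $|Q|\ge p^2/K$. On the other hand, the total weight of all pairs with $|Q|=n$ is $O(n^{-3/2})$. If $K'$ is large, the pairs with $n>K'p^2$ have weight less than $c/(2p)$. If $\delta'$ is small, the same is true of the pairs with $p^2/K\le n\le K'p^2$ and $Q\notin\mathcal G_n$. So one of the constructed pairs is of neither kind.
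\end{proof}

A path which is long in $D$ might have small diameter in the surrounding map. Volume estimates rule this out:

\begin{lemma}
\label{disk}
For each $\eta>0$, the random variables $\Mod(D_p,\eta\sqrt p)$ are tight.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose $K$ so that $\PP(|D_p|\ge p^2/K)\ge1-\delta$ for large $p$, and take $\delta',K'$ from Lemma \ref{embedding}. For $p^2/K\le n\le K'p^2$, let $\mathcal G_n$ be the set of quadrangulations $Q$ with $n$ faces such that
\begin{enumerate}
\item every ball of radius $2s\sqrt p$ in $Q$ has volume at most $(2sK^{1/4})^{7/2}K'p^2$,
\item $\Mod(Q,s\sqrt p)\le M$.
\end{enumerate}
By \ref{V1} and Lemma \ref{sphere}, if $s$ is small and $M=M(s)$ is large, then for large $p$ all of these sets have probability at least $1-\delta'$. We also take $s$ so small that \ref{V2} has probability at least $1-\delta$ and
\begin{equation}
\label{eq:volumes}
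(\eta/3)\,s^{13/4}>(2sK^{1/4})^{7/2}K'.
\end{equation}
Let $\mathcal B$ be the set of disks $D$ which satisfy $|D|\ge p^2/K$, \ref{V2} and $\Mod(D,\eta\sqrt p)>M$. It suffices to show that $\PP(D_p\in\mathcal B)<\delta$ for large $p$.

If not, some $D\in\mathcal B$ is a subgraph of some $Q\in\mathcal G_n$. Let $\gamma$ be a path in $D$ whose endpoints are at $D$-distance at least $\eta\sqrt p$. For each integer $0\le i\le\eta/(3s)$, it contains a vertex at $D$-distance $i\lfloor3s\sqrt p\rfloor$ from its starting point. The $D$-balls of radius $s\sqrt p$ around these vertices are disjoint and have total volume at least $(\eta/3)s^{13/4}p^2$. By (\ref{eq:volumes}), they do not fit in a $Q$-ball of radius $2s\sqrt p$. Hence $\gamma$ has a subpath whose endpoints are at $Q$-distance at least $s\sqrt p$. It follows that $\Mod(D,\eta\sqrt p)\le\Mod(Q,s\sqrt p)\le M$, a contradiction.
\end{proof}

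\subsection{The half-plane}

\begin{lemma}
\label{half-plane}
Given $L,\eta,\delta>0$, there are $\varepsilon,M>0$ such that for large $b$, the following hold in $\HH$ with probability at least $1-\delta$:

{\em (i)} $d(x_0,x_i)\le\sqrt b/\varepsilon$ whenever $|i|\le Lb$.

{\em (ii)} $d(x_i,x_j)\ge\varepsilon\sqrt b$ whenever $|i|\le Lb$ and $|i-j|\ge\eta b$.

{\em (iii)} The family of paths which start within $L\sqrt b$ of $x_0$ and whose endpoints are at distance at least $\eta\sqrt b$ has modulus at most $M$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{coupling} with $\delta/4$ and $p=\lceil Tb\rceil$, where $T\ge2L$ and $\kappa\sqrt T\ge2(L+\eta+1)$. The boundary path of the Brownian disk is continuous. So if $T$ is large, then with probability at least $1-\delta/4$, the boundary vertices of $D_p$ with $|i|\le Lb$ lie within $\kappa\sqrt p/2$ of the root. This gives (i).

Suppose that $i,j$ violate (ii), where $\varepsilon<1$. A geodesic from $x_i$ to $x_j$ stays in the coupled ball. Hence $D_p$ has two boundary vertices at graph distance less than $\varepsilon\sqrt b$ whose distance along the boundary is at least $\min(\eta b,p/2)$. Since the limiting boundary loop is simple, this has probability at most $\delta/4$ if $\varepsilon$ is small.

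For (iii), stop each path when it first reaches distance $\eta\sqrt b$ from its starting point $u$. The ball of radius $\eta\sqrt b+1$ around $u$ lies in the coupled ball, so the stopped path is a path in $D_p$ whose endpoints are at distance at least $\eta\sqrt b$. Now apply Lemma \ref{disk}.
\end{proof}

\section{Gluing}

In this section, we isolate four properties of a random graph with a boundary which guarantee that gluing along the boundary gives a recurrent graph. We then check them for $\HH$.

\subsection{Tame sheets}

A {\em sheet} is a connected graph with a sequence of disjoint, finite, non-empty vertex sets $(A_j)_{j\in\ZZ}$, called {\em blocks}. For a set of indices $I$, we write $A_I=\bigcup_{j\in I}A_j$. Each sheet comes with an exponent $\beta>0$, and we put $r_n=n^\beta$. Let
$$
U_n(y)=\bigl\{v: d(v,A_{[y-2n,\,y+2n]})\le r_n\bigr\}.
$$
The {\em window} $W_n(y)$ is the finite graph formed by the edges with an endpoint in $U_n(y)$. We consider it up to isomorphism, with the sets $U_n(y)$, $U_n(y)\cap A_\ZZ$ and $A_{y+j}$, $|j|\le2n$, distinguished. For $z-y>4m$, we define the event
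$$
\Sep_m(y,z)=\bigl\{d\bigl(A_{[y-2m,\,y+2m]},\,A_{[z-2m,\,\infty)}\bigr)>2r_m+3\bigr\}.
$$
On this event, no edge meets both $U_m(y)$ and $U_m(z)$. A random sheet with a deterministic exponent is {\em tame} if:

\begin{enumerate}[leftmargin=1.75cm, label={\rm (T\arabic*)}]
\item \label{T1} Its law is invariant under the relabellings $j\mapsto j+1$ and $j\mapsto-j$.
\item \label{T2} For $\eta,\delta>0$, there is an $\varepsilon>0$ such that for large $n$, with probability at least $1-\delta$, we have $\diam U_n(0)\le r_n/\varepsilon$, and $d(A_i,A_j)\ge\varepsilon r_n$ whenever $|i|\le2n$ and $|i-j|\ge\eta n$.
\item \label{T3} For each $\eta>0$, the modulus of the family of paths which start in $U_n(0)$ and whose endpoints are at distance at least $\eta r_n$ is tight in $n$.
\item \label{T4} If $z-y>4m$, there is a random window $\widetilde W$ which has the law of $W_m(z)$, is independent of $W_m(y)$, and is equal to $W_m(z)$ on $\Sep_m(y,z)$.
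\end{enumerate}

\begin{example}
The lattice $\ZZ\times\ZZ_{\ge0}$, with $A_j=\{(j,0)\}$ and $\beta=1$, is tame. For \ref{T3}, take $\rho=1/(\eta n)$ on a box of side comparable to $n$.
\end{example}

A {\em gluing} of finitely many sheets is a rooted graph obtained from their disjoint union by identifying some vertices, and then possibly merging parallel edges. Two vertices may be identified only if they lie in blocks whose indices have the same absolute value. We require that each sheet has a vertex in $A_0$ which is sent to the root.

\begin{theorem}
\label{gluing-thm}
Consider finitely many independent tame sheets. For every $\delta>0$, there is a $c>0$ such that for large $r$, with probability at least $1-\delta$, every gluing $G$ of these sheets satisfies $R(G,r)\ge c\log r$.
\end{theorem}

Until the end of Section \ref{sec:folding}, we work on the disjoint union of the sheets, and $A_j$, $U_n(y)$ denote the unions of the corresponding sets over all sheets. Conditions which involve distances and $r_n$ are imposed in each sheet separately, with its own exponent.

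\subsection{Cutoffs}

\begin{lemma}
\label{cutoffs}
Given an integer $K\ge1$ and $\delta>0$, there are $\varepsilon,M_0>0$ such that for large $m$ and $n=Km$, the following holds with probability at least $1-\delta$. We have $\diam U_n(0)\le r_n/\varepsilon$, and for each integer $0\le y\le2n$, there is a function $0\le\chi_y\le1$ with $\mathcal E(\chi_y)\le M_0$ such that
\begin{enumerate}
\item $\chi_y=1$ within distance $\varepsilon r_n$ of $A_{[-y,y]}$,
\item $\chi_y=0$ outside $U_n(0)$, and on $A_j$ for $|j|\ge y+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{T2} with $\eta=1/K$, we can choose $\varepsilon<1/2$ so that, with probability at least $1-\delta/2$, the diameter bound holds and $d(A_i,A_j)\ge2\varepsilon r_n$ for $|i|\le2n$, $|i-j|\ge m$. Then the set $S$ on which $\chi_y$ is required to be 1 lies in $U_n(0)$. Moreover, it is at distance at least $\varepsilon r_n$ from the set on which $\chi_y$ is required to vanish. By \ref{T3} with $\eta=\varepsilon$, outside an event of probability $\delta/2$, there is a $\rho$ with $\sum\rho^2\le M_0$ which is admissible for the paths between these sets, for every $y$. Let $\chi_y$ be the positive part of 1 minus the $\rho$-distance to $S$. Then $|\nabla\chi_y|\le\rho$.
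\end{proof}

\subsection{Bumps}

We have no control over $\chi_y$ on the blocks with $y<|j|<y+m$, so it need not define a function on a gluing. A {\em bump} of width $n$ at $y$ is a function $0\le u\le1$ which is constant on each $A_j$ and satisfies
$$
u=1\ \text{ on }A_{[y-n,\,y+n]},\qquad
u=0\ \text{ outside } U_n(y)\text{ and on }A_j\text{ for }|j-y|>2n.
$$
We stress that the value on $A_j$ is the same in all sheets. Let $\capa_n(y)$ be the least energy of such a bump. It is finite, since the indicator function of $A_{[y-n,\,y+n]}$ is a bump. It is determined by the windows $W_n(y)$ of the sheets, and by \ref{T1} its law does not depend on $y$.

\begin{lemma}
\label{bumps}
For every $\delta>0$, there are integers $K\ge2$, $n_0\ge1$ and a constant $M$ such that $\PP(\capa_n(0)>M)\le2\delta$ for all $n=n_0K^t$, $t\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/612$. Let $K\ge100$ be a multiple of 10 and let $n=Km$. We consider the eighteen positions
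$$
\pm y_1,\ \dots,\ \pm y_9,\qquad y_i=n+in/10.
$$
The intervals of radius $2m$ around them lie in $[-2n,2n]$ and are at least $n/20$ apart. Recall that $r_n=K^\beta r_m$. By \ref{T2} with $\eta=1/20$, we can therefore fix $K$ so that for large $m$, with probability at least $1-\delta/2$, the event $\Sep_m(y,z)$ holds in every sheet for all positions $y<z$. We then take $M_0$ from Lemma \ref{cutoffs}, applied with this $K$ and $\delta/2$. Let $\mathcal S$ be the intersection of the two events, and choose $n_0$ so that $\PP(\mathcal S)\ge1-\delta$ for $m\ge n_0$.

Let $M\ge4M_0$ and put $P_m=\PP(\capa_m(0)>M)$. We claim that
\begin{equation}
\label{eq:recursion}
P_{Km}\le\delta+153\,P_m^2,\qquad m\ge n_0.
\end{equation}
Call a position $y$ {\em bad} if $\capa_m(y)>M$. By \ref{T4} and the independence of the sheets, the probability that $\mathcal S$ holds and two given positions are bad is at most $P_m^2$. There are $153$ pairs of positions. It is therefore enough to show that $\capa_n(0)\le M$ when $\mathcal S$ holds and at most one position is bad.

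In this case, there is a set $I$ of eight indices $i$ for which we have bumps $u_i^\pm$ of width $m$ at $\pm y_i$, each of energy at most $M$. Define
$$
g_i=\max(\chi_{y_i},u_i^+,u_i^-),\qquad g=\frac18\sum_{i\in I}g_i.
$$
The function $g_i$ is constant on every $A_j$. Indeed, if $|j|\le y_i$, then $\chi_{y_i}=1$ on $A_j$. If $y_i<|j|\le y_i+m$, then one of the two bumps equals 1 on $A_j$. If $|j|>y_i+m$, then $\chi_{y_i}$ vanishes on $A_j$, while both bumps are constant there. Since $U_m(\pm y_i)\subset U_n(0)$, it follows that $g$ is a bump of width $n$ at 0.

On each edge, $|\nabla g_i|\le|\nabla\chi_{y_i}|+|\nabla u_i^+|+|\nabla u_i^-|$. The sixteen functions $|\nabla u_i^\pm|$ have disjoint supports, so
$$
\mathcal E(g)^{1/2}\ \le\ M_0^{1/2}+\frac18\,(16M)^{1/2}\ \le\ M^{1/2}.
$$
This proves (\ref{eq:recursion}). Finally, choose $M\ge 4M_0$ so large that $P_{n_0}\le2\delta$. As $\delta+153(2\delta)^2\le2\delta$, the lemma follows by induction.
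\end{proof}

\subsection{Folding}
\label{sec:folding}

We still have to match $A_j$ with $A_{-j}$. We do this by treating the two sides of each sheet as separate sheets.

\begin{proof}[Proof of Theorem \ref{gluing-thm}]
Suppose that there are $k$ sheets. Apply Lemma \ref{bumps} to a family of $2k$ sheets, consisting of two independent copies of each, to obtain $K,n_0,M$. Let $m=n_0K^t$ and $n=K_1m$. By \ref{T2} with $\eta=1$, we can fix $K_1\ge4$ so that for large $m$, the event $\Sep_m(-n,n)$ holds in all $k$ sheets with probability at least $1-\delta$.

In each sheet, take the window $W_m(-n)$ with the order of its blocks reversed, and the window $\widetilde W$ which \ref{T4} provides for $y=-n$, $z=n$. By \ref{T1}, these $2k$ windows have the same joint law as the windows at 0 of the doubled family. Hence, with probability at least $1-2\delta$, they carry a bump of energy at most $M$. On the separation event, we have $\widetilde W=W_m(n)$ in each sheet, and the bump becomes a function $u$ on the original sheets. It has energy at most $M$, is supported in $U_m(-n)\cup U_m(n)\subset U_n(0)$, is constant on each $A_j\cup A_{-j}$, and equals 1 there when $|j-n|\le m$.

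Take $\varepsilon$, $M_0$ and $\chi_n$ from Lemma \ref{cutoffs}, applied with $K_1$ and $\delta$, and put $g_n=\max(u,\chi_n)$. The three cases in the proof of Lemma \ref{bumps} show that $g_n$ is constant on each $A_j\cup A_{-j}$. Thus for large $t$, with probability at least $1-4\delta$, the scale $n$ is {\em good}, meaning that there is a function $g_n$ such that:
\begin{enumerate}
\item $g_n$ is constant on each $A_j\cup A_{-j}$, and $\mathcal E(g_n)\le M+M_0$.
\item $g_n=1$ within distance $\varepsilon r_n$ of $A_0$.
\item In each sheet, the support of $g_n$ has diameter at most $r_n/\varepsilon$.
\end{enumerate}

We now keep only those large $t$ which are multiples of a fixed integer $T$. We choose $T$ so that consecutive scales $n<n'$ satisfy $r_n/\varepsilon+1\le\varepsilon r_{n'}$ in every sheet. If $n<n'$ are good, then $g_{n'}=1$ at both ends of every edge on which $g_n$ is not constant. So the functions $|\nabla g_n|$ have disjoint supports.

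For large $r$, there are $L\ge c_0\log r$ retained scales with $r_n/\varepsilon\le r$ in every sheet. By Markov's inequality, at least $L/2$ of them are good with probability at least $1-8\delta$. The average of the corresponding functions $g_n$ has energy at most $2(M+M_0)/L$. It descends to every gluing $G$, with no increase in energy. There it equals 1 at the root and vanishes at distance greater than $r$. Hence
$$
R(G,r)\ \ge\ \frac{c_0\log r}{2(M+M_0)}.
$$
As $\delta$ was arbitrary, the theorem follows.
\end{proof}

\subsection{The UIHPQ is tame}

\begin{lemma}
\label{decoupling}
Cut the boundary vertices of $\HH$ into consecutive finite intervals $(A_j)_{j \in \ZZ}$ in any deterministic way. The resulting sheet satisfies \ref{T4} for every $\beta>0$.
\end{lemma}

\begin{proof}
Let $J=A_{[y-2m,\,y+2m]}$. For $t=0,1,\dots,\lfloor r_m\rfloor$ in turn, peel edges incident to vertices at distance $t$ from $J$, until no such vertex remains on the boundary of the unexplored region. After stage $t$, we know which vertices are at distance $t+1$, so this rule depends only on what has been revealed. Every peeled face has a vertex in $U_m(y)$. Hence the exploration ends after finitely many steps, and at that point it has determined $W_m(y)$.

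By \ref{P1}, the unexplored region $\widetilde\HH$ is an independent UIHPQ. Its boundary eventually coincides with that of $\HH$ on the right, and we index it so that the indices agree there. This indexing is determined by the explored region. Cut the boundary of $\widetilde\HH$ into blocks using the same sets of indices as in $\HH$, and let $\widetilde W$ be its window at $z$. Then $\widetilde W$ has the law of $W_m(z)$ and is independent of $W_m(y)$.

Let $\Lambda\subset\HH$ be the union of the boundary ray through $A_{[z-2m,\,\infty)}$ and the edges of $W_m(z)$. On $\Sep_m(y,z)$, it is at distance greater than 2 from $U_m(y)$, so it does not touch a peeled face. Being connected and infinite, it also misses the finite regions which these faces cut off. Thus $\Lambda\subset\widetilde\HH$, and a vertex of $\Lambda$ lies on the boundary of $\widetilde\HH$ if and only if it lies on the boundary of $\HH$. Consequently, $\widetilde W=W_m(z)$.
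\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Make $\HH$ into a sheet with $A_j=\{x_j\}$ and $\beta=1/2$. Property \ref{T1} is the invariance of its law. Properties \ref{T2} and \ref{T3} follow from Lemma \ref{half-plane} with $b=n$. For \ref{T3}, one first uses (i) to place $U_n(0)$ in a ball of radius $L\sqrt n$, and then applies (iii) with this $L$. Property \ref{T4} is Lemma \ref{decoupling}.

The maps $\Qone$ and $\Qtwo$ are gluings of one and of two such sheets, so Theorem \ref{gluing-thm} gives (\ref{eq:main}). Since $R(G,r)$ is non-decreasing in $r$, it tends to infinity with probability at least $1-\delta$, for every $\delta>0$.
\end{proof}

\appendix

\section{Gluing along a random tree}
\label{sec:tree}

The uniform infinite plane tree consists of a ray $s_0,s_1,\dots$ with independent critical geometric Galton--Watson trees $\tau_j^+$ and $\tau_j^-$ attached to the two sides of each $s_j$. The {\em infinite tree-decorated quadrangulation} of Fredes and Sep\'ulveda \cite{FS} is obtained by gluing the boundary of an independent UIHPQ to the contour of this tree.

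\begin{theorem}
\label{tree-thm}
The infinite tree-decorated quadrangulation satisfies (\ref{eq:main}). In particular, it is almost surely recurrent.
\end{theorem}

We treat the contour of each finite tree as a single block, which leads to blocks with heavy-tailed sizes.

\begin{lemma}
\label{random-blocks}
Let $(\xi_j)_{j\in\ZZ}$ be i.i.d.~positive integers, independent of $\HH$, with $\PP(\xi_0>t)\sim ct^{-\alpha}$ for some $c>0$ and $0<\alpha<1$. Cut the boundary of $\HH$ into consecutive blocks $A_j$ of sizes $\xi_j$, with $A_0$ starting at $x_0$. The resulting sheet is tame, with $\beta=1/(2\alpha)$.
\end{lemma}

\begin{proof}
Property \ref{T1} follows from the invariance of $\HH$ under shifts and reflection. Put $b=n^{1/\alpha}$, so that $r_n=\sqrt b$. For each $a>0$, the sum of $\lfloor an\rfloor$ block sizes, divided by $b$, converges in law to a positive stable variable.

Given $0<\eta\le1$, cover $[-3n,3n]$ by a bounded number of consecutive stretches of $\lfloor\eta n/3\rfloor$ indices. If $L$ is large and $\eta'$ is small, then with probability close to 1, each stretch accounts for at least $\eta'b$ boundary vertices, and $A_{[-2n,2n]}\subset\{x_i:|i|\le Lb\}$. When $|i|\le2n$ and $|i-j|\ge\eta n$, a whole stretch lies between $i$ and $j$. Properties \ref{T2} and \ref{T3} now follow from Lemma \ref{half-plane}, as in the proof of Theorem \ref{main-thm}.

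For \ref{T4}, condition on the sizes and apply Lemma \ref{decoupling}. The windows $W_m(y)$ and $\widetilde W$ are conditionally independent. By shift invariance, their conditional laws depend only on $(\xi_j)_{|j-y|\le2m}$ and $(\xi_j)_{|j-z|\le2m}$ respectively. These two vectors are independent, and hence so are the windows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree-thm}]
For $j\ge1$, let $A_{\pm j}$ be the interval of boundary vertices glued to the contour of $\tau_j^\pm$. Let $A_0$ be the interval glued to the contour of $\tau_0^+\cup\tau_0^-$. Two boundary vertices are identified only if their blocks have the same value of $|j|$, so the tree-decorated quadrangulation is a gluing of this sheet.

The sizes of the blocks are independent. For $j\ne0$, the size of $A_j$ is $2N+1$, where $N$ is the number of edges of a critical geometric Galton--Watson tree. This law charges every odd positive integer and has a tail of the form required in Lemma \ref{random-blocks}, with $\alpha=1/2$. The size of $A_0$ is also odd, so its law is absolutely continuous with respect to that of the other sizes. Hence the law of our sheet is absolutely continuous with respect to that of a tame sheet. The conclusion of Theorem \ref{gluing-thm} holds for every $\delta>0$, so it is preserved under an absolutely continuous change of measure.
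\end{proof}

\end{document}
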